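\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wt}{\operatorname{wt}}

\title[Singular components are envelopes]{Singular components of algebraic differential equations are envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
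The solutions of an irreducible algebraic ordinary differential equation of order $n$ form a general
component and finitely many singular components of lower order. Singular components of order $n-1$
are classically known to be envelopes of the general solution. We settle the envelope problem in all
remaining orders. Every singular component is an envelope of solutions from components of higher
order, and the largest possible exponent of contact is read off from the last corner of a tropical
polynomial. Two features of the classical theorem are lost: the enveloping solutions need not have
Puiseux expansions, and it may be impossible to find them in the general component.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic differential equation $F(x,y,y',\ldots,y^{(n)})=0$ can have solutions to which Cauchy's
theorem does not apply, because they also annihilate $\partial F/\partial y^{(n)}$. These are its
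singular solutions. The standard example is $(y')^2=y$, where the singular solution $y=0$ is touched at
each of its points by one of the parabolas $y=(x-c)^2/4$. The idea that singular solutions should
arise in this way, as envelopes of other solutions, goes back to Lagrange.

In this paper we determine how far that idea is correct for equations of arbitrary order. The question
takes a precise form in Ritt's theory \cite{Ritt36,Ritt50}. When $F$ is irreducible, its solution set
is the union of a \emph{general component} of order $n$ and finitely many \emph{singular components},
whose orders can be anything from $0$ to $n-1$. Singular solutions inside the general component need
not be envelopes, as $y=0$ for $(y')^2=y^3$ shows, so the problem concerns the singular components.
Ritt's low power theorem, proved algebraically by Levi \cite{Levi}, recognizes these components, and
Hubert \cite{Hubert} gave an algorithm for computing them.

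For first order equations, Hamburger \cite{Hamburger1} showed that the singular components are
envelopes of the general solution. The same is true for components of order $n-1$ of an equation of
order $n$; see \cite{Hamburger2,Ritt36}. The enveloping solutions in these results are Puiseux series.
A Newton polygon method for finding series solutions in any order was introduced by Fine, who also
applied it to singular solutions \cite{Fine1,Fine2}, and it was developed in \cite{GS,Cano}.

For components of order at most $n-2$ we know of no general result, and series methods cannot provide
one. The equation attached to an edge of the polygon is then a differential equation that may have no
solution of the form $c(x-x_0)^\rho$ with $c\neq0$. We will see a second order equation with a
singular component that no Puiseux series solution touches.

\subsection{Results}
Let $F$ be an irreducible differential polynomial of order $n$ with meromorphic coefficients. We
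consider solutions $y$ that are holomorphic along an open segment ending at a point $x_0$. If $y_0$ is
holomorphic at $x_0$, the \emph{contact exponent} of $y$ with $y_0$ is the supremum of the real numbers
$\rho$ such that
\[
(y-y_0)^{(i)}=O(|x-x_0|^{\rho-i})\qquad\text{for all } i\geq0.
\]
For a convergent Puiseux series this is the usual order of contact.

\begin{thmA}\label{thmA}
To each singular component $\M$ of $F$, of order $m$, there is attached an explicit rational number
$\sigma>1$ with the following property. Let $y_0\in\M$ be a holomorphic solution outside a fixed proper
differential subvariety of $\M$. At every point $x_0$ outside a discrete set, and along every direction,
some solution $y\neq y_0$ of $F=0$ has contact exponent $m+\sigma$ with $y_0$. This solution lies in a
component of order greater than $m$. No solution other than $y_0$ has a larger contact exponent.
\end{thmA}

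In particular the derivatives of $y$ and $y_0$ up to order $m+1$ agree at $x_0$. This is the contact
that we require of an envelope (Definition \ref{def:envelope}); for $m=0$ it is tangency.

\begin{corA}\label{corB}
Every singular component of $F$ is an envelope of the union of the components of higher order. The
singular components of largest order are envelopes of the general component, and the general component
is the only component that is not an envelope of solutions of $F=0$.
\end{corA}

Thus all the components are reached from the general one by at most $n$ rounds of taking envelopes. Our
last result shows that all $n$ rounds can be necessary.

\begin{thmA}\label{thmC}
For every $n\geq1$ there is an irreducible differential polynomial of order $n$ over $\CC$ whose
components $\M_0,\ldots,\M_n$ have orders $0,\ldots,n$, and such that for $j\geq m+2$ no solution in
$\M_j$ has contact exponent greater than $m+1$ with a solution in $\M_m$.
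\end{thmA}

The proof of Theorem \ref{thmA} uses two valuations. The coarse one records the exponent of $x-x_0$,
and it turns $F$ into a tropical polynomial $T$ in one variable. Irreducibility of $F$ forces $T$ to
have a corner to the right of $1$. The fine one is the natural valuation of a Hardy field, which also
sees logarithms. We show that away from the corners the slope of $T$ is the degree of a Newton
polynomial for the fine valuation. The jump of this degree at a corner then produces a solution. This
last step rests on the differential Newton polygon method of van der Hoeven \cite{vdH01,vdH06}, in the
form established by Aschenbrenner, van den Dries and van der Hoeven \cite{ADH,ADH-Hardy}, which we
quote as Theorem \ref{thm:ADH}. The solutions are obtained one point of contact at a time, and we make
no claim about how they vary with $x_0$.

\section{Components and contact}

Fix a connected open set $\Omega\subset\CC$ and a differential field $k\supseteq\CC$ of meromorphic
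functions on $\Omega$. The \emph{separant} of a differential polynomial $A\in k\{y\}$ of order $m$ is
$\partial A/\partial y^{(m)}$. Irreducibility always refers to $A$ as an ordinary polynomial over $k$.

\subsection{Review of Ritt's theory}\label{sec:ritt}
The facts in this section can be found in \cite[Chapters II and III]{Ritt50}. Let $A$ be irreducible of
order $m$ with separant $S$. Then $\p(A)=[A]:S^\infty$ is a prime differential ideal, and its set of
zeros $\M(A)$ is the \emph{general component} of $A$. We say that $\M(A)$ has order $m$. It has the
following properties.
\begin{enumerate}
\item A zero of $A$ that is not a zero of $S$ lies in $\M(A)$.
\item An element of $\p(A)$ of order at most $m$ is divisible by $A$.
\item If $D\notin\p(A)$, then some holomorphic $y_0\in\M(A)$ has $D(y_0)\neq0$.
\end{enumerate}
From now on $F$ is irreducible of order $n$. Its set of zeros has finitely many irreducible components.
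One is $\M(F)$. The others are the \emph{singular components}, and each has the form $\M(A)$ with $A$
irreducible of order less than $n$.

Let $A$ be any irreducible differential polynomial of order $m<n$, with separant $S$. For $i\geq1$ the
difference $A^{(i)}-Sy^{(m+i)}$ has order less than $m+i$. After inverting $S$ we can therefore use
$A',\ldots,A^{(n-m)}$ as variables in place of $y^{(m+1)},\ldots,y^{(n)}$. Expand $F$ in these variables,
clear denominators, and take the largest possible power of $A$ out of each coefficient. The result is
Ritt's \emph{preparation equation}
\begin{equation}\label{eq:prep}
S^eF=\sum_{\mu\in\Delta}C_\mu\,A^{\mu_0}(A')^{\mu_1}\cdots(A^{(n-m)})^{\mu_{n-m}},
\end{equation}
where each $C_\mu$ has order at most $m$ and is not divisible by $A$. The finite set
$\Delta\subset\NN^{n-m+1}$ does not depend on $e$. We write $|\mu|=\sum\mu_i$ and $\wt\mu=\sum i\mu_i$.

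\begin{theorem}[The low power theorem]\label{thm:lowpower}
The set $\M(A)$ is a component of $F$ if and only if $\Delta$ contains an element
$\mu^*=(p,0,\ldots,0)$ with $p\geq1$ such that $|\mu|>p$ for all other $\mu\in\Delta$.
\end{theorem}

\subsection{The tropical polynomial of a component}
If $A(y)$ vanishes to order $\tau$, then we expect the term of \eqref{eq:prep} indexed by $\mu$ to vanish
to order $|\mu|\tau-\wt\mu$.

\begin{definition}
The \emph{tropical polynomial of $F$ along $A$} is
\[
T(\tau)=\min_{\mu\in\Delta}\,(|\mu|\tau-\wt\mu).
\]
It is concave and piecewise linear. A \emph{corner} is a point where it is not differentiable.
\end{definition}

\begin{proposition}\label{prop:sigma}
If $\M(A)$ is a singular component of $F$, then the largest corner of $T$ is
\begin{equation}\label{eq:sigma}
\sigma=\max_{\mu\in\Delta\smallsetminus\{\mu^*\}}\frac{\wt\mu}{|\mu|-p},
\end{equation}
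and $\sigma>1$.
\end{proposition}
\begin{proof}
The polynomial $A$ divides neither $S$ nor $F$, so some $\mu\in\Delta$ has $\mu_0=0$. For this element
we have $\wt\mu\geq|\mu|>p\geq1$. Hence $\sigma$ is defined and exceeds $1$. For $\tau>\sigma$ the
minimum defining $T(\tau)$ is attained only by $\mu^*$, and for $\tau=\sigma$ it is also attained by some
$\mu$ with $|\mu|>p$.
\end{proof}

\begin{example}
Let $F=(y'')^2-y$ and $A=y$. Then $T(\tau)=\min(\tau,2\tau-4)$ and $\sigma=4$. The singular component
$y=0$ is touched by the solutions $y=(x-x_0)^4/144$.
\end{example}

\subsection{Contact exponents}
Fix $x_0\in\Omega$ and a direction $\zeta\in\CC$ with $|\zeta|=1$, and write $x=x_0+\zeta s$. A
\emph{branch} is a function holomorphic on a connected neighborhood of a segment $0<s<\eta$. Two branches
are identified if they agree for small $s$. For $a\in\RR$, let $\B^a$ be the space of branches $f$ such
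that
\[
f^{(i)}=O(s^{a-i})\quad\text{as } s\to0^+,\text{ for every } i\geq0.
\]
These spaces decrease as $a$ increases. We have $\B^a\B^b\subset\B^{a+b}$, and differentiation sends
$\B^a$ to $\B^{a-1}$. The space $\B^a$ contains $s^a$, and $\B^0$ contains every function holomorphic
at $x_0$.

\begin{definition}\label{def:envelope}
If $y$ is a branch and $y_0$ is holomorphic at $x_0$, their \emph{contact exponent} is
\[
\kappa(y,y_0)=\sup\{a \mid y-y_0\in\B^a\}.
\]
A component $\M(A)$ of order $m$ is an \emph{envelope} of a set $\Sigma$ of solutions if there is some
$D\notin\p(A)$ with the following property. For every holomorphic $y_0\in\M(A)$ with $D(y_0)\neq0$, and
every $x_0$ outside a discrete subset of its domain, there is a branch $y\in\Sigma$ at $x_0$ with
$y\neq y_0$ and $\kappa(y,y_0)>m+1$.
\end{definition}

We record two elementary properties of branches.

\begin{lemma}\label{lem:contact}
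Let $G$ be a differential polynomial of order at most $m$, and suppose that $y_0$ and the coefficients
of $G$ are holomorphic at $x_0$. Let $y-y_0\in\B^{m+\tau}$ with $\tau\geq0$.
\begin{enumerate}
\item We have $G(y)-G(y_0)\in\B^\tau$.
\item If $\tau>0$, $G(y)=G(y_0)=0$, and $(\partial G/\partial y^{(m)})(y_0)$ is nonzero at $x_0$, then
$y=y_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $w=y-y_0$. For $i\leq m$ we have $w^{(i)}\in\B^\tau\subset\B^0$. The difference $G(y)-G(y_0)$ is a
polynomial in these derivatives with coefficients in $\B^0$ and no constant term, which proves (1).

In the situation of (2), the branch $y$ extends to a $C^m$ function on a segment $0\leq s<\eta$, and it
has the same $m$-jet as $y_0$ at $s=0$. By the implicit function theorem, near this jet the equation
$G=0$ is equivalent to $y^{(m)}=\Phi(x,y,\ldots,y^{(m-1)})$ with $\Phi$ holomorphic. If $m=0$ this
determines $y$. If $m\geq1$ we apply uniqueness for the initial value problem.
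\end{proof}

Write $\|f\|_r$ for the maximum of $|f|$ on the segment $r/2\leq s\leq r$.

\begin{lemma}\label{lem:interpolation}
Let $f\in\B^0$, $i\geq0$ and $0<\epsilon<1$. There is a constant $C$ such that
$\|f^{(i)}\|_r\leq Cr^{-i}\|f\|_r^{1-\epsilon}$ for all small $r$.
\end{lemma}
\begin{proof}
Put $g(\lambda)=f(x_0+\zeta r\lambda)$ for $1/2\leq\lambda\leq1$. Each derivative of $g$ is bounded
independently of $r$. Choose $N>i/\epsilon$. The claim follows from the Landau--Kolmogorov inequality
\[
\|g^{(i)}\|\leq C_N\|g\|^{1-i/N}\bigl(\|g\|+\|g^{(N)}\|\bigr)^{i/N}
\]
for the supremum norm on $[1/2,1]$.
\end{proof}

\subsection{The failure of Puiseux series}
One might hope to realize the corner $\sigma$ by a Puiseux series, as in the first order case. This is
already impossible in order two.

\begin{proposition}
The polynomial $F=2yy''-(y')^2+y$ is irreducible, and $y=0$ is a singular component with $\sigma=2$. No
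nonzero Puiseux series in $x-x_0$ of positive order is a zero of $F$.
\end{proposition}
\begin{proof}
The polynomial is linear in $y''$ with coprime coefficients, so it is irreducible. Theorem
\ref{thm:lowpower} applies with $A=y$, and $T(\tau)=\min(\tau,2\tau-2)$. Now let
$y=c(x-x_0)^\rho+\cdots$ with $c\neq0$ and $\rho>0$. Then
\[
2yy''-(y')^2=c^2\rho(\rho-2)(x-x_0)^{2\rho-2}+\text{higher terms}.
\]
This has order less than $\rho$ when $\rho<2$, and order greater than $\rho$ when $\rho\geq2$. It can
therefore never equal $-y$.
\end{proof}

This component is nevertheless an envelope. Differentiating $(y')^2=-y\log y$ shows that its
nonconstant solutions satisfy $F=0$. The one defined for small $y>0$ by
\[
x-x_0=\int_0^y\frac{du}{\sqrt{-u\log u}}
\]
is asymptotic to $\frac12s^2\log(1/s)$, where $s=x-x_0$. We therefore need a field of functions that
contains logarithms.

\section{Hardy fields and Newton polynomials}

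\subsection{The exponent valuation}
A \emph{Hardy field} is a field of germs of real differentiable functions at $t=+\infty$ that is closed
under $\partial=d/dt$. Each of its elements has a limit in $[-\infty,\infty]$. We put $s=e^{-t}$. The
convergent real Laurent series in $s$ form a Hardy field, and we fix a maximal Hardy field $H$
containing it. Then $H$ is real closed and is closed under exponentials and logarithms of positive
elements.

Let $K=H[\sqrt{-1}]$. This field contains the germs of all functions meromorphic at $x_0$, as well as all
real powers of $s$. Its natural valuation is described by the relations $f\preceq g$ and $f\prec g$,
which mean $f=O(g)$ and $f=o(g)$. A coarser measure of size is the \emph{exponent}
\[
v(f)=\lim_{t\to\infty}\frac{\log|f|}{\log s}\in[-\infty,\infty],\qquad v(0)=\infty.
\]
The set $R=\{f\mid v(f)\geq0\}$ is a local ring with maximal ideal $I=\{f\mid v(f)>0\}$. If $f\in I$ and
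$g\in R\smallsetminus I$, then $f\prec g$.

\begin{lemma}\label{lem:monotone}
For every $f\in K$ we have $v(\partial f)\geq v(f)$. In particular $R$ and $I$ are closed under
$\partial$.
\end{lemma}
\begin{proof}
By taking real and imaginary parts, we may assume that $f\in H$. Let $a<v(f)$ be a nonzero real number,
so that $f/s^a\to0$. The quotient $\partial f/\partial(s^a)$ has a limit because it lies in $H$, and
l'H\^opital's rule shows that this limit is $0$. Since $\partial(s^a)=-as^a$, we get
$v(\partial f)\geq a$.
\end{proof}

\subsection{Newton polynomials}
Let $P\in K\{Y\}$ be a nonzero differential polynomial with respect to $\partial$. Divide $P$ by a
coefficient that is largest for $\preceq$, and replace every coefficient by its limit. The result is the
\emph{dominant part} of $P$, a nonzero element of $\CC\{Y\}$ defined up to a scalar.

An element $\phi\in K^\times$ is \emph{active} if $\phi\succeq\partial g/g$ for some $g\in K^\times$ with
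$|g|$ tending to $0$ or $\infty$. For instance, $1$ is active. An active $\phi\preceq1$ has $v(\phi)=0$,
since otherwise $\partial g/g$ would be integrable and $g$ would have a finite nonzero limit. Let
$P^\phi$ denote the result of rewriting $P$ in terms of the derivation $\phi^{-1}\partial$.

\begin{theorem}[Aschenbrenner, van den Dries, van der Hoeven]\label{thm:ADH}
Let $P\in K\{Y\}$ be nonzero.
\begin{enumerate}
\item There is an active $\phi_0$ such that the dominant part of $P^\phi$ is the same for all active
$\phi\preceq\phi_0$. This \emph{Newton polynomial} $N_P$ has the form $q(Y)(Y')^j$ with $q\in\CC[Y]$
and $j\geq0$.
\item Let $f\prec g$ in $K^\times$. If $N_{P(fY)}$ and $N_{P(gY)}$ are homogeneous of different degrees,
then there is some $h$ with $f\prec h\prec g$ such that $N_{P(hY)}$ is not homogeneous.
\item If $c\in\CC$ is a root of $q$, then $P$ has a zero in $K$ that tends to $c$.
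\end{enumerate}
\end{theorem}

This statement combines results from two sources. By the main theorem of \cite{ADH-Hardy}, a maximal
Hardy field is $\omega$-free and newtonian, and these properties pass to its algebraic closure
\cite[Sections 11.7 and 14.5]{ADH}. Parts (1) and (2) are the description of Newton polynomials and
Newton diagrams over $\omega$-free fields in \cite[Chapter 13]{ADH}. Part (3) is the solvability of
asymptotic equations of positive Newton degree over such a field $K$ \cite[Chapters 13 and 14]{ADH}.

The next lemma lets us compute the degree of a Newton polynomial using only exponents.

\begin{lemma}\label{lem:degree}
Let $P=Q+E$, where $Q\in\CC\{Y\}$ is nonzero and homogeneous of degree $d$, and $E$ has its coefficients
in $I$. If $v(u)=0$, then $N_{P(uY)}$ is homogeneous of degree $d$.
\end{lemma}
\begin{proof}
Let $\phi\preceq1$ be active. Replacing $Y$ by $uY$ and then passing to $\phi^{-1}\partial$ amounts to a
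triangular linear substitution in the variables $Y,Y',Y'',\ldots$. Its entries lie in $R$ by Lemma
\ref{lem:monotone}, and its diagonal entries $u\phi^j$ are units of $R$. It is therefore an automorphism
of the $R$-algebra $R[Y,Y',\ldots]$ that preserves degrees. The image of $E$ has all its coefficients in
$I$, whereas the image of $Q$ has a coefficient outside $I$. Hence only monomials of degree $d$ occur in
the dominant part.
\end{proof}

\section{The envelope theorem}

Let $A$ be irreducible of order $m<n$, with separant $S$, preparation equation \eqref{eq:prep} and
tropical polynomial $T$. Let $\M(B_1),\ldots,\M(B_\ell)$ be the components of $F$ that have order at most
$m$ and are different from $\M(A)$.

\subsection{Initial forms}

\begin{definition}\label{def:good}
Let $y_0$ be a zero of $A$ that is holomorphic at $x_0$. The pair $(y_0,x_0)$ is \emph{good} if the
coefficients of $F$, $A$, the $C_\mu$ and the $B_j$ are holomorphic at $x_0$, and $D(y_0)$ is nonzero at
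$x_0$, where
\[
D=S\cdot\prod_{\mu\in\Delta}C_\mu\cdot\prod_{j=1}^\ell B_j.
\]
\end{definition}

Each factor of $D$ has order at most $m$ and is not divisible by $A$, so $D\notin\p(A)$. If
$y_0\in\M(A)$ is holomorphic and $D(y_0)\neq0$, then $(y_0,x_0)$ is good for every $x_0$ outside a
discrete set.

Fix a good pair and a direction $\zeta$. Put $\theta=s\,d/ds=-\partial$, so that
$d/dx=(\zeta s)^{-1}\theta$. Using this formula we regard
\[
P(W)=(S^eF)(y_0+W)
\]
as an element of $K\{W\}$.

\begin{proposition}\label{prop:initial}
Let $h\in K$ have $v(h)=m+\tau$, where $\tau$ is a positive real number that is not a corner of $T$. Then
$N_{P(hY)}$ is homogeneous of degree $T'(\tau)$.
\end{proposition}
\begin{proof}
We first substitute $W=s^{m+\tau}Y$. Write $[z]_i=z(z-1)\cdots(z-i+1)$, and let $\equiv$ denote
congruence modulo differential polynomials with coefficients in $I$. By Lemma \ref{lem:monotone},
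applying $\theta$ preserves these congruences. For every real $a$ we have
\begin{equation}\label{eq:euler}
\Bigl(\frac{d}{dx}\Bigr)^i(s^aY)=\zeta^{-i}s^{a-i}[\theta+a]_iY.
\end{equation}

Expand $A(y_0+W)$ in $W$ and its derivatives with respect to $x$. There is no constant term. The linear
terms of order less than $m$ carry a factor $s^{\tau+1}$, and the nonlinear terms carry a factor
$s^{2\tau}$. Let $b\neq0$ be the value of $S(y_0)$ at $x_0$. Then
\[
s^{-\tau}A(y_0+W)\equiv\Lambda_0,\qquad \Lambda_0=b\,\zeta^{-m}[\theta+m+\tau]_mY.
\]
Applying \eqref{eq:euler} again gives
\[
s^{i-\tau}A^{(i)}(y_0+W)\equiv\Lambda_i,\qquad\Lambda_i=\zeta^{-i}[\theta+\tau]_i\Lambda_0.
\]
Since $C_\mu$ has order at most $m$, we also have $C_\mu(y_0+W)\equiv c_\mu$, where $c_\mu\neq0$ is the
value of $C_\mu(y_0)$ at $x_0$. The preparation equation now yields
\[
s^{-T(\tau)}P(s^{m+\tau}Y)\equiv Q,\qquad
Q=\sum_{|\mu|\tau-\wt\mu=T(\tau)}c_\mu\,\Lambda_0^{\mu_0}\cdots\Lambda_{n-m}^{\mu_{n-m}}.
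\]

The linear form $\Lambda_i$ has constant coefficients and order exactly $m+i$. The $\Lambda_i$ are thus
algebraically independent, and so $Q\neq0$. Because $\tau$ is not a corner, every $\mu$ in the sum has
$|\mu|=T'(\tau)$. Multiplication by an element of $K^\times$ does not change a Newton polynomial, so the
result follows from Lemma \ref{lem:degree} with $u=hs^{-m-\tau}$.
\end{proof}

\subsection{Lifting corners to solutions}
The following result does not require $\M(A)$ to be a component of $F$.

\begin{theorem}\label{thm:lift}
Let $(y_0,x_0)$ be good and let $\tau>0$ be a corner of $T$. In every direction there is a branch $y$ with
$F(y)=0$ and $\kappa(y,y_0)=m+\tau$.
\end{theorem}
\begin{proof}
Choose $0<\epsilon<\tau$ such that $\tau$ is the only corner in $[\tau-\epsilon,\tau+\epsilon]$. Put
$f=s^{m+\tau+\epsilon}$ and $g=s^{m+\tau-\epsilon}$. By Proposition \ref{prop:initial}, the Newton
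polynomials of $P(fY)$ and $P(gY)$ are homogeneous of different degrees. Theorem \ref{thm:ADH}(2) gives
an element $h$ with $f\prec h\prec g$ such that $N_{P(hY)}=q(Y)(Y')^j$ is not homogeneous. The number
$v(h)-m$ lies in $[\tau-\epsilon,\tau+\epsilon]$, and by Proposition \ref{prop:initial} it must be a
corner. Hence $v(h)=m+\tau$.

The polynomial $q$ is not a monomial, so it has a nonzero root. By Theorem \ref{thm:ADH}(3) there is some
$u\in K$ with a finite nonzero limit such that $P(hu)=0$. Put $w=hu$ and $y=y_0+w$. Lemma
\ref{lem:monotone} gives
\begin{equation}\label{eq:sizes}
v(w)=m+\tau,\qquad v\Bigl(\frac{d^iw}{dx^i}\Bigr)\geq m+\tau-i\quad\text{for all } i.
\end{equation}
In particular $S(y)$ tends to the nonzero value of $S(y_0)$ at $x_0$. Since $P(w)=0$, it follows that
$F(y)=0$ in $K$.

It remains to see that the germ $y$ is a branch. Among the nonzero differential polynomials that vanish
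at $y$ and have coefficients meromorphic at $x_0$, choose $G$ of least order $r$, and then of least degree
in $y^{(r)}$. The value at $y$ of the separant of $G$ is a nonzero element of the field $K$. Hence there
is a segment $0<s<\eta$ on which this value has no zeros, the coefficients of $G$ are holomorphic, and $y$
is a $C^r$ solution of $G=0$. Near each point of this segment, $y$ satisfies an equation
$y^{(r)}=\Phi(x,y,\ldots,y^{(r-1)})$ with $\Phi$ holomorphic. Thus $y$ is real analytic on the segment,
and it extends holomorphically to a neighborhood. Finally, \eqref{eq:sizes} shows that $w\in\B^a$ for all
$a<m+\tau$ and for no $a>m+\tau$.
\end{proof}

\subsection{Singular components}
We can now give the precise form of Theorem \ref{thmA}.

\begin{theorem}\label{thm:main}
Let $\M(A)$ be a singular component of $F$ of order $m$, let $\sigma>1$ be given by \eqref{eq:sigma}, and
let $(y_0,x_0)$ be good. The following statements hold in every direction at $x_0$.
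\begin{enumerate}
\item There is a branch $y$ with $F(y)=0$ and $\kappa(y,y_0)=m+\sigma$.
\item If $y\neq y_0$ is a branch with $F(y)=0$ and $\kappa(y,y_0)>m$, then every component of $F$
containing $y$ has order greater than $m$.
\item If $y$ is a branch with $F(y)=0$ and $\kappa(y,y_0)>m+\sigma$, then $y=y_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1): Apply Theorem \ref{thm:lift} to the corner provided by Proposition \ref{prop:sigma}.

Part (2): By Lemma \ref{lem:contact}(1), each $B_j(y)$ tends to the nonzero value of $B_j(y_0)$ at $x_0$.
By Lemma \ref{lem:contact}(2) we have $A(y)\neq0$. So $y$ lies in none of the components of order at most
$m$.

Part (3): Choose $\tau>\sigma$ with $y-y_0\in\B^{m+\tau}$. By Lemma \ref{lem:contact}(1) we can write
$A(y)=s^\tau u$ with $u\in\B^0$, and each $C_\mu(y)$ has a finite nonzero limit. Lemma
\ref{lem:interpolation} with $\epsilon=1/(p+1)$, together with the Leibniz rule, gives
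\[
\|A^{(i)}(y)\|_r\leq Cr^{\tau-i}\|u\|_r^{p/(p+1)}\qquad(0\leq i\leq n-m).
\]
Evaluate \eqref{eq:prep} at $y$ and isolate the term indexed by $\mu^*$. Every other term has
$|\mu|\geq p+1$, and $u$ is bounded, so we obtain
\[
\|u\|_r^p\leq C'\,\|u\|_r^p\sum_{\mu\neq\mu^*}r^{(|\mu|-p)\tau-\wt\mu}.
\]
All the exponents of $r$ are positive because $\tau>\sigma$. Hence $\|u\|_r=0$ for small $r$. This means
that $A(y)=0$, and Lemma \ref{lem:contact}(2) gives $y=y_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The statements about singular components follow from parts (1) and (2) of Theorem \ref{thm:main}, with $D$
as in Definition \ref{def:good}. For the general component, let $D\notin\p(F)$ be arbitrary and let $S_F$
be the separant of $F$. Choose a holomorphic $y_0\in\M(F)$ with $(DS_F)(y_0)\neq0$. At every point where
the coefficients of $F$ are holomorphic and $S_F(y_0)$ is nonzero, Lemma \ref{lem:contact}(2) shows that
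no other solution has contact exponent greater than $n$ with $y_0$.
\end{proof}

\section{Iterated envelopes}

In this section we take $k=\CC$ and prove Theorem \ref{thmC}.

\subsection{A tower of equations}
Define differential polynomials by
\begin{equation}\label{eq:tower}
A_0=y,\qquad A_{j+1}=A_j-G_j\,(A_j')^2,\qquad G_j=(A_0A_1\cdots A_{j-1})^3,
\end{equation}
where $G_0=1$. Thus $A_1=y-(y')^2$ is the example from the introduction, and $A_2=A_1-y^3(A_1')^2$. Let
$V_j$ be the set of zeros of $A_j$.

\begin{proposition}\label{prop:tower}
The polynomial $A_j$ is irreducible of order $j$. The sets $\M_j=\M(A_j)$ are pairwise disjoint, and
$V_n=\M_0\cup\cdots\cup\M_n$. In particular $\M_0,\ldots,\M_n$ are the components of $A_n$.
\end{proposition}
\begin{proof}
Let $S_j$ be the separant of $A_j$. From \eqref{eq:tower} we see that $A_j$ has order $j$, that $S_0=1$,
and that
\[
S_{j+1}=-2G_jA_j'S_j,\qquad A_{j+1}'=A_j'Q_j,\qquad\text{where } Q_j=1-G_j'A_j'-2G_jA_j''.
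\]
Since $G_jA_j'$ divides $G_{j+1}A_{j+1}'$, induction shows that every prime factor of $S_{j+1}$ divides
$G_jA_j'$.

Suppose that $A_j$ is irreducible. Then it does not divide $G_jS_j$. As a polynomial in $y^{(j+1)}$ over
$\CC[y,\ldots,y^{(j)}]$, the element $A_{j+1}$ is quadratic, with leading coefficient $-G_jS_j^2$ and
discriminant $4G_jA_jS_j^2$. The discriminant is not a square, because $A_j$ divides it exactly once. A
common prime factor of the coefficients would divide $G_jS_j$, hence $G_jA_j'$, and hence $A_j$, which is
impossible. So $A_{j+1}$ is irreducible by Gauss's lemma.

A zero of $A_{j+1}$ outside $\M_{j+1}$ annihilates $S_{j+1}$, so it annihilates $G_jA_j'$ and therefore
$A_j$. Conversely, every zero of $A_j$ is a zero of $A_{j+1}$. Thus $V_{j+1}=\M_{j+1}\cup V_j$. To see
that this union is disjoint, note that $A_j\notin\p(A_{j+1})$ because it has smaller order. By
\eqref{eq:tower} we then have $A_j'\notin\p(A_{j+1})$, and so $Q_j\in\p(A_{j+1})$. But $Q_j$ takes the
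value $1$ on $V_j$.
\end{proof}

\subsection{Contact in the tower}
The factor $G_j$ is small near the lower components, and this keeps the higher components from touching
them.

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $F=A_n$ and let $m\leq n-2$. Suppose that $y_0\in\M_m$ is holomorphic at $x_0$, and that $y$ is a
branch with $A_n(y)=0$ and $\kappa(y,y_0)>m+1$. We will show that $y\in V_{m+1}$. By Proposition
\ref{prop:tower}, this implies that $y\notin\M_j$ for $j\geq m+2$.

Put $a_j=A_j(y)$. Since $y-y_0\in\B^{m+1}$, Lemma \ref{lem:contact}(1) gives $a_m\in\B^1$, and
$a_j\in\B^0$ for $j\leq m+1$. Let $j\geq m+1$ and assume that $a_0,\ldots,a_j\in\B^0$. Then
$G_j(y)\in\B^3$, because it contains the factor $a_m^3$, and so
$a_{j+1}=a_j-G_j(y)(a_j')^2\in\B^0$. By induction these statements hold for all $j\geq m+1$.

Lemma \ref{lem:interpolation} with $\epsilon=1/2$ now gives
\[
\|a_{j+1}-a_j\|_r\leq Cr^3\cdot r^{-2}\|a_j\|_r\qquad(m+1\leq j<n).
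\]
Hence $\|a_j\|_r\leq2\|a_{j+1}\|_r$ for these $j$ and all small $r$. Since $a_n=0$, we conclude that
$a_{m+1}=0$.
\end{proof}

\end{document}
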